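\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\SP}{\mathcal{SP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Flow selection for Fokker--Planck--Kolmogorov equations\\ by a single minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rehmeier's flow selection theorem for linear and nonlinear Fokker--Planck--Kolmogorov equations (FPK equations), under its original hypotheses. The usual infinite sequence of nested maximization problems is replaced by the minimization of one explicit functional, a ternary series which is lower semicontinuous, injective and additive in time. No convexity is required. The same functional shows that every solution in the class under consideration belongs to some flow, which sharpens the characterization of well-posedness by uniqueness of the flow.
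\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem for the FPK equation
\begin{equation}\label{FPK}
\partial_t\mu_t=\mathcal{L}^*_{t,\mu_t}\mu_t \quad\text{on }(s,T),\qquad \mu_s=\nu,
\end{equation}
whose unknown is a curve in the space $\SP$ of subprobability measures on $\R^d$. Here $\mathcal{L}^*$ is the formal adjoint of
\[
\mathcal{L}_{t,\zeta}\varphi(x)=\sum_{i,j}a_{ij}(t,\zeta,x)\partial_{ij}\varphi(x)+\sum_i b_i(t,\zeta,x)\partial_i\varphi(x),
\]
and the equation is linear when the coefficients do not depend on the measure $\zeta$. If \eqref{FPK} is well-posed, its solutions $\mu^{s,\nu}$ satisfy
\begin{equation}\label{flow}
\mu^{s,\nu}_t=\mu^{r,\mu^{s,\nu}_r}_t,\qquad 0\le s<r<t<T.
\end{equation}
Without uniqueness, one asks for a \emph{flow}, that is, a choice of one solution per initial condition for which \eqref{flow} still holds. Extending his result for linear equations \cite{R21}, Rehmeier \cite[Thm.~3.1]{R22} proved that a flow exists whenever the solution sets are compact and stable under restriction and concatenation. He also showed that the flow is unique exactly when solutions are \cite[Thm.~3.2]{R22}.

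His proof follows the Markov selection method of Krylov \cite{K73} and Stroock and Varadhan \cite[Ch.~12]{SV}. One maximizes a continuous functional over each solution set, maximizes a second functional over the maximizers of the first, and so on. The resulting nested compact sets shrink to a point. The flow property then comes from an induction which compares, stage by stage, the procedures started at times $s$ and $r$.

The closest abstract results are those of Cardona and Kapitanski \cite{CK20,CK17}, who select measurable semiflows and their nonautonomous counterparts; see \cite{BFH,Ba} for versions used in fluid dynamics. They also iterate. They check that each maximization, and the final intersection, preserves the hypotheses, and they conclude by uniqueness of the Laplace transform. For the Euler system, Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{FJL} shortened the selection to two steps, and one-step criteria appear in \cite{FJL,F26a}; see also the survey \cite{F26b}. This shortening rests on the convexity of the solution sets, which is not among the hypotheses of \cite{R22} and is not to be expected for nonlinear FPK equations.

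Here we show that one minimization suffices in the full generality of \cite{R22}. Let $(t_k,U_k)_{k\geq1}$ list all pairs consisting of a rational time and a member of a countable base of $\SP$, and put
\begin{equation}\label{J}
J_s(\mu):=\sum_{k:\ t_k>s}3^{-k}\,\one_{U_k}(\mu_{t_k}).
\end{equation}
Since the sets $U_k$ are open, $J_s$ has a minimizer in each compact solution set. Since the ternary digits of $J_s(\mu)$ determine $\mu$, there are no ties. Since $J_s$ is a sum over times, the tail of a minimizer is a minimizer, and this is \eqref{flow}.

Theorem \ref{T1} below is \cite[Thm.~3.1]{R22}, and its proof consists of these three observations. There is no recursive construction, no intersection of nested sets and no induction. Compactness enters only through the fact that a lower semicontinuous function on a nonempty compact space attains its minimum. Theorem \ref{T2} states that any prescribed solution is selected for a suitable choice of the sets $U_k$, and it contains \cite[Thm.~3.2]{R22}. Neither proof uses a result from \cite{R22} or any other selection theorem.

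The ingredients are classical. Up to normalization, the series \eqref{J} is Szpilrajn's (Marczewski's) characteristic function of a sequence of sets \cite{Sz}. Geometric weights indexed by a countable base are used in utility theory \cite{Ra}, and breaking ties by powers of a small number is familiar from linear programming \cite{Ch}. That tails of minimizers are minimizers is Bellman's principle \cite{Be}, which also drives each stage of the iterations in \cite{CK20,CK17,R22}. Our contribution is the observation that the functional \eqref{J} makes the iteration unnecessary. We are not aware of an earlier use of it for flow selection.

Section 2 fixes the setting, and Section 3 contains both theorems with complete proofs. Section 4 records a consequence for concrete coefficients. In Section 5 we discuss the Chapman--Kolmogorov equations.

\section{Notation and definitions}

\subsection{Notation}

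The vague topology $\tau_v$ on $\SP$ is generated by the maps $\zeta\mapsto\int h\,d\zeta$, $h\in C_c(\R^d)$. It is Hausdorff and has a countable base: since all masses are at most $1$, any uniformly dense sequence $(h_n)$ in $C_c(\R^d)$ gives a topological embedding $\zeta\mapsto(\int h_n\,d\zeta)_n$ of $\SP$ into $\R^{\mathbb{N}}$.

For a topology $\tau$ on a set $\mathcal{H}\subseteq\SP$, the notation $\tau_v\subseteq\tau$ means that $U\cap\mathcal{H}\in\tau$ for all $U\in\tau_v$. The space $C_{s,T}\mathcal{H}$ of continuous curves $(s,T)\to\mathcal{H}$ always carries the topology of pointwise convergence. We write $\one_U$ for the indicator function of $U$.

\subsection{Definitions: solutions and flows}

The following notions are those of \cite[Sect.~2.2]{R22}. Let $T>0$ and $\mathcal{S}_0\subseteq\SP$, and let $a_{ij},b_i$ be real functions on $(0,T)\times\mathcal{S}_0\times\R^d$, with $(a_{ij})$ symmetric and nonnegative definite.

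\begin{dfn}\label{Dsol}
Let $(s,\nu)\in[0,T)\times\SP$. A \emph{solution} of \eqref{FPK} is a vaguely continuous curve $(\mu_t)_{t\in(s,T)}$ in $\SP$ which agrees for almost every $t$ with a curve $\tilde\mu$ in $\mathcal{S}_0$ such that the following holds. The functions $a_{ij}(t,\tilde\mu_t,x)$ and $b_i(t,\tilde\mu_t,x)$ are Borel in $(t,x)$ and $d\mu_t\,dt$-integrable on $(s,T)\times K$ for all compact $K\subseteq\R^d$, and
\begin{equation}\label{weak}
\int\varphi\,d\mu_t=\int\varphi\,d\nu+\int_s^t\!\int\mathcal{L}_{u,\tilde\mu_u}\varphi\,d\mu_u\,du,\qquad \varphi\in C^2_c(\R^d),\ t\in(s,T).
\end{equation}
The set of these solutions is $\M_{s,\nu}$.
\end{dfn}

For $s<r<T$ and curves $\mu$ on $(s,T)$ and $\eta$ on $(r,T)$, let $\mu\circ_r\eta$ be the curve which equals $\mu$ on $(s,r]$ and $\eta$ on $(r,T)$.

\begin{dfn}\label{Dflow}
Sets $\A_{s,\nu}\subseteq\M_{s,\nu}$, indexed by $(s,\nu)\in[0,T)\times\SP$, form a \emph{flow-admissible} family if, whenever $\mu\in\A_{s,\nu}$ and $s<r<T$,
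\begin{enumerate}
\item[(a)] $\mu|_{(r,T)}\in\A_{r,\mu_r}$;
\item[(b)] $\mu\circ_r\eta\in\A_{s,\nu}$ for every $\eta\in\A_{r,\mu_r}$.
\end{enumerate}
A pair $(s,\nu)$ is \emph{admissible} if $\A_{s,\nu}\neq\emptyset$. A \emph{flow} with respect to $\{\A_{s,\nu}\}$ assigns to every admissible pair a curve $\mu^{s,\nu}\in\A_{s,\nu}$ in such a way that \eqref{flow} holds.
\end{dfn}

\section{Main results and proofs}

\begin{theorem}[{\cite[Thm.~3.1]{R22}}]\label{T1}
Let $\mathcal{H}\subseteq\SP$ carry a Hausdorff topology $\tau$ with $\tau_v\subseteq\tau$. Suppose that $\{\A_{s,\nu}\}$ is flow-admissible and that each nonempty $\A_{s,\nu}$ is a compact subset of $C_{s,T}\mathcal{H}$. Then \eqref{FPK} has a flow with respect to $\{\A_{s,\nu}\}$.
\end{theorem}

\begin{theorem}\label{T2}
Under the same hypotheses, for every admissible $(s,\nu)$ and every $\gamma\in\A_{s,\nu}$ there is a flow with $\mu^{s,\nu}=\gamma$. In particular, the following are equivalent:
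\begin{enumerate}
\item[(i)] The flow with respect to $\{\A_{s,\nu}\}$ is unique.
\item[(ii)] No set $\A_{s,\nu}$ has more than one element.
\end{enumerate}
\end{theorem}

Both proofs use the functional \eqref{J}, for sequences of the following kind.

\begin{dfn}\label{Dsep}
A sequence $(t_k,U_k)_{k\ge1}$ of times $t_k\in(0,T)$ and vaguely open sets $U_k\subseteq\SP$ is \emph{separating} if, for every rational $q\in(0,T)$ and all $\zeta\neq\zeta'$ in $\SP$, there is $k$ such that $t_k=q$ and $U_k$ contains exactly one of $\zeta,\zeta'$.
\end{dfn}

For instance, list all pairs $(q,U)$ with $q\in\mathbb{Q}\cap(0,T)$ and $U$ in a countable base of $\tau_v$. We call this the \emph{standard} sequence.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a separating sequence, and define $J_s$ on $C_{s,T}\mathcal{H}$ by \eqref{J} for each $s\in[0,T)$. Let $(s,\nu)$ be admissible.

\smallskip
\emph{$J_s$ has a minimizer in $\A_{s,\nu}$.} For $t_k>s$, the set $\{\mu:\mu_{t_k}\in U_k\}$ is open in $C_{s,T}\mathcal{H}$, because $\tau_v\subseteq\tau$. Thus $J_s$ is a series of nonnegative lower semicontinuous functions. It is therefore lower semicontinuous and attains its minimum on the compact set $\A_{s,\nu}$.

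\smallskip
\emph{The minimizer is unique.} By continuity, two distinct curves $\mu,\eta\in\A_{s,\nu}$ differ at a rational time in $(s,T)$. So there is a least index $m$ with $t_m>s$ and $\one_{U_m}(\mu_{t_m})\neq\one_{U_m}(\eta_{t_m})$, and
\[
|J_s(\mu)-J_s(\eta)|\ \ge\ 3^{-m}-\sum_{k>m}3^{-k}\ =\ \tfrac12\,3^{-m}\ >\ 0 .
\]
Denote the unique minimizer by $\mu^{s,\nu}$.

\smallskip
\emph{The minimizers form a flow.} Let $\mu:=\mu^{s,\nu}$ and $s<r<T$. By (a), $\mu|_{(r,T)}\in\A_{r,\mu_r}$, so $\eta:=\mu^{r,\mu_r}$ is defined. By (b), $\mu\circ_r\eta\in\A_{s,\nu}$. Hence
\[
0\ \le\ J_s(\mu\circ_r\eta)-J_s(\mu)\ =\ J_r(\eta)-J_r(\mu|_{(r,T)}),
\]
where the equality holds because the terms with $t_k\le r$ cancel. As $\eta$ is the only minimizer of $J_r$ in $\A_{r,\mu_r}$, it follows that $\mu|_{(r,T)}=\eta$. This is \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the standard sequence, replace $U_k$ by the open set $U_k\setminus\{\gamma_{t_k}\}$ whenever $t_k>s$. The sequence remains separating. Indeed, if $q\in(s,T)$ is rational and $\zeta\ne\zeta'$, we may assume $\zeta\neq\gamma_q$, and a base set which contains $\zeta$ but not $\zeta'$ keeps this property when $\gamma_q$ is removed. For the new sequence $J_s(\gamma)=0$, so the flow constructed above has $\mu^{s,\nu}=\gamma$.

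Two distinct elements of one set $\A_{s,\nu}$ therefore give two distinct flows, so (i) implies (ii). The converse is immediate.
\end{proof}

\begin{rem}
Both the iteration in \cite{R22} and the minimization of $J_s$ pick a lexicographic optimum. The former does so for a sequence of real numbers of the form $\int h\,d\mu_q$. The lexicographic order cannot be represented by a real function even on $\R^2$ \cite{De}, so those stages cannot in general be merged by choosing weights. For sequences of zeros and ones, the weights $3^{-k}$ do represent it. Passing to zeros and ones gives up the continuity of the functional, but semicontinuity is all that the proof needs.
\end{rem}

\section{Applications}

Since the hypotheses are unchanged, Theorems \ref{T1} and \ref{T2} apply wherever \cite[Thm.~3.1]{R22} does; see \cite[Sect.~4]{R22} for linear, nonlinear and Nemytskii-type equations. In each case one may now prescribe one of the selected solutions. We state the linear case, which is used in the next section.

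\begin{kor}\label{C}
Let $a_{ij},b_i$ be Borel functions of $(t,x)\in(0,T)\times\R^d$ which are continuous in $x$ for almost every $t$ and satisfy
\[
\int_0^T\sup_{x\in K}\big(|a_{ij}(t,x)|+|b_i(t,x)|\big)\,dt<\infty\qquad\text{for all compact }K\subseteq\R^d .
\]
Then Theorems \ref{T1} and \ref{T2} apply to $\A_{s,\nu}=\M_{s,\nu}$. In particular, every solution of \eqref{FPK} belongs to a flow.
\end{kor}

\begin{proof}
Properties (a) and (b) follow by splitting the time integral in \eqref{weak} at $r$. By \cite[Lem.~4.3]{R22}, under the stated assumptions $\M_{s,\nu}$ is compact in $C([s,T],\SP)$ for uniform convergence, each solution being extended continuously to $[s,T]$. Hence it is compact in $C_{s,T}\SP$, and we may take $(\mathcal{H},\tau)=(\SP,\tau_v)$.
\end{proof}

\section{Comparison to Markovian semigroups}

For linear equations one may ask, in addition to \eqref{flow}, for the Chapman--Kolmogorov equations
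\begin{equation}\label{CK}
\mu^{s,\delta_x}_t=\int\mu^{r,\delta_y}_t\,d\mu^{s,\delta_x}_r(y),\qquad 0\le s<r<t<T .
\end{equation}
A separate result of Rehmeier \cite[Prop.~5.3]{R22} shows that the flows of probability solutions produced by his iteration satisfy \eqref{CK} if the coefficients are bounded and continuous in $x$. Its proof uses the superposition principle and the linearity of the maximized functionals. The functional $J_s$ is not linear, and we do not reprove that result. The following example shows that \eqref{CK} is a feature of that particular selection and does not follow from \eqref{flow}, even for such coefficients.

\begin{exa}
Let $d=1$, $T=3$, $a=0$ and $b(x)=2\min\{\sqrt{x^+},3\}$, so that Corollary \ref{C} applies. The curves
\[
\gamma_t=\tfrac12(\delta_0+\delta_{t^2}),\qquad \eta_t=\delta_{(t-1)^2}
\]
belong to $\M_{0,\delta_0}$ and $\M_{1,\delta_0}$, respectively. Take the sequence built from $\gamma$ in the proof of Theorem \ref{T2}, insert the pair $(2,\SP\setminus\{\gamma_2,\eta_2\})$ as a new first term, and consider the resulting flow.

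We still have $J_0(\gamma)=0$, so $\mu^{0,\delta_0}=\gamma$. Moreover $J_1(\eta)\le\sum_{k\ge2}3^{-k}<\frac13$, which forces $\mu^{1,\delta_0}_2\in\{\gamma_2,\eta_2\}$. Thus $\mu^{1,\delta_0}_2(\{0\})\le\frac12$.

Next, choose a nonnegative $\varphi\in C^2_c(\R)$ which is nonincreasing on $[0,\infty)$, with $\varphi(0)=1$ and $\varphi(1)=0$. Then $b\varphi'\le0$, and \eqref{weak} gives $\mu^{1,\delta_1}_2(\{0\})\le\int\varphi\,d\mu^{1,\delta_1}_2\le\varphi(1)=0$.

For $(s,r,t)=(0,1,2)$ and $x=0$, equation \eqref{CK} reads $\gamma_2=\frac12\mu^{1,\delta_0}_2+\frac12\mu^{1,\delta_1}_2$. The left side gives mass $\frac12$ to the origin and the right side at most $\frac14$, so \eqref{CK} fails for this flow.
\end{exa}

\end{document}
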